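\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tri}[1]{\langle #1\rangle}

\title{\LARGE\sc Cubic hypersurfaces with vanishing Hessian and the range of Perazzo's form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the cubic hypersurfaces with vanishing Hessian in $\p^r$ for $r\leq 9$, extending the classification of Perazzo and Gondim--Russo, which stops at $r=6$. The main step holds in any number of variables: a cubic form whose Hessian matrix is singular, of rank at most $9$, can be written as $\sum x_iq_i(y)+g(y)$ with algebraically dependent quadrics $q_i$. The bound is sharp, since for every $r\geq 10$ we exhibit a cubic in $\p^r$ with vanishing Hessian which admits no such expression. We also describe geometrically all the exceptions in $\p^{10}$.
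\end{abstract}

\section*{Introduction}

The Hessian determinant of a form vanishes identically exactly when its partial derivatives are algebraically dependent. Hesse believed that the dependence had to be linear, that is, that the corresponding hypersurface in $\p^r$ had to be a cone. Gordan and Noether (see \cite{GN}) proved this for $r\leq 3$, disproved it for $r\geq 4$, and found all the exceptions in $\p^4$ (see also \cite{Fr}, \cite{Lo}, \cite{GaR}). Many further examples have been constructed since (see, e.g., \cite{Pt}, \cite{CRS}, \cite{GRS}). Classification theorems have been much scarcer; for forms of arbitrary degree whose Hessian has very small rank, see \cite{dB}.

The first degree in which the problem arises is three. It was taken up in 1900 by Perazzo (see \cite{Pe}), who classified the cubics with vanishing Hessian for $r\leq 6$. His work was put on a modern footing by Gondim and Russo (see \cite{GoR} and \cite[Chapter 7]{Ru}). They also observed that a new phenomenon occurs in $\p^7$, namely the determinant of a $3\times 3$ matrix of variables with one entry set to zero. To our knowledge the classification has remained open for every $r\geq 7$.

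All the cubics just mentioned have one feature in common. In suitable coordinates they read
$$x_1q_1(y)+\cdots+x_uq_u(y)+g(y),$$
where the quadrics $q_i$ are algebraically dependent. We will say that such a cubic is of \emph{Perazzo type}; this class is wider than that of the special Perazzo cubics of \cite{GoR}. Its Hessian vanishes for a visible reason, because the $q_i$ are among its partial derivatives. Two questions then present themselves. Is this the only reason for which the Hessian of a cubic can vanish? And how does Perazzo's list continue beyond $\p^6$?

We answer the first question in every dimension: the answer is positive for $r\leq 9$ and negative for $r\geq 10$. We answer the second in the whole range $r\leq 9$, by a short list of normal forms. In $\p^{10}$ we show that every cubic with vanishing Hessian which is not of Perazzo type is an H--hypersurface in the sense of Ciliberto, Russo and Simis (see \cite[\S 2.5]{CRS}). We do not give normal forms for $r\geq 10$.

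The object we work with is the dual variety $Z(f)^*$ of the image of the polar map. Two facts about it are known. It lies in the singular locus of the hypersurface (see \cite{GN}, \cite[Proposition 4.9]{Za}), and for a cubic the vertices of the polar quadrics of its points fill up the ambient space, which is the basis of the Perazzo map studied in \cite{Pe} and \cite{GoR}. To reach Perazzo type it is enough that the whole linear span of $Z(f)^*$ be singular. We test this by restricting the polar quadric of one general point of $Z(f)^*$ to the tangent space at a second one. In the range considered these restrictions have rank at most two and move in a small linear system, and this is what limits the possibilities.

Here is how the paper is organized.

The first section fixes the notation and collects, with proofs, the properties of $Z(f)^*$ which we need (see Proposition~\ref{basic}), along with some elementary projective geometry. The second section studies the span of $Z(f)^*$. It leads to the main structure result, Theorem~\ref{main}, whose hypothesis bears only on the rank of the Hessian matrix and not on $r$.

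The third section determines the systems of quadrics $q_i$ which occur for $r\leq 9$ and gives the classification (see Theorem~\ref{list}). The last section contains the examples which show that the bounds cannot be improved (see Theorem~\ref{example}).

\section{The polar map of a cubic hypersurface}

\subsection{Generalities}

We work over $\C$. Let $V$ be a vector space of dimension $n=r+1$, so that $\p^r=\p(V)$. Dimensions of vector spaces and of cones in them are affine dimensions, unless we pass explicitly to projective space.

Let $f$ be a non--zero cubic form on $V$ and let $\tri{\cdot,\cdot,\cdot}$ be the symmetric trilinear form with $f(v)=\tri{v,v,v}$. For $v,w\in V$ we set
$$vw=\tri{v,w,\cdot}\in V^*,\qquad Q_v(w)=\tri{v,w,w}.$$
If $A,B$ are subspaces of $V$, then $AB\subset V^*$ is the span of the products of their elements. The quadratic form $Q_v$ defines the \emph{polar quadric} of $v$. The hypersurface $V(f)$ is a cone if and only if $Q_v=0$ for some $v\neq 0$. We set
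$$K_v=\{w\in V: vw=0\},\qquad E_v=vV=K_v^\perp\subset V^*.$$
Thus $Q_v\in\Sym^2E_v$ has rank $\dim E_v$, and $E_v$ carries the non--degenerate symmetric bilinear form
\begin{equation}\label{form}
(vw,vw')_v=\tri{v,w,w'}.
\end{equation}

Up to a constant, the Hessian matrix of $f$ at $v$ is the matrix of $Q_v$. We denote by $\rk(f)$ its rank at a general point and set $c=n-\rk(f)$. So $f$ has \emph{vanishing Hessian} if and only if $c\geq 1$.

\begin{Definition}
The cubic $f$ is of \emph{Perazzo type} if, in suitable coordinates $x_1,\dots,x_u,y_1,\dots,y_{n-u}$, one has
\begin{equation}\label{perazzo}
f=x_1q_1(y)+\cdots+x_uq_u(y)+g(y),
\end{equation}
where $q_1,\dots,q_u$ are algebraically dependent quadratic forms.
\end{Definition}

Cones are trivially of Perazzo type, with $u=1$ and $q_1=0$.

\begin{Lemma}\label{criterion}
The cubic $f$ is of Perazzo type if and only if there is a subspace $U'\subset V$ such that $U'U'=0$ and $U'\cap K_v\neq 0$ for general $v\in V$.
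\end{Lemma}

\begin{proof}
Choose coordinates with $U'=\{y=0\}$. Then $U'U'=0$ means that $f$ has the shape \eqref{perazzo} for some quadrics $q_i$. A vector $(\xi,0)$ lies in $K_{(x,y)}$ if and only if $\sum \xi_i\,dq_i(y)=0$. The assertion follows from the Jacobian criterion for algebraic dependence.
\end{proof}

\subsection{The dual of the polar image}

From here to the end of Section~\ref{forms} we assume that \emph{$f$ has vanishing Hessian and $V(f)$ is not a cone}.

The polar map of $f$ is induced by $v\mapsto vv$. If $Z(f)$ is the closure of its image and $v$ is general, the tangent space to $Z(f)$ at $[vv]$ is $\p(E_v)$. Hence the dual variety is $Z(f)^*=\p(Y)$, where $Y\subset V$ is the closure of the union of the spaces $K_v$ of dimension $c$. This is an irreducible cone. For a general point $h\in Y$ we denote by $T_h\subset V$ the tangent space to $Y$ at $h$, and we set
$$\rho=\dim E_h\geq 1.$$
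The next statement is essentially known (see \cite{GN}, \cite{Za}, \cite{GoR}).

\begin{Proposition}\label{basic}
Let $h\in Y$ be general. Then:
\begin{enumerate}
\item[{\rm (i)}] $yy=0$ for all $y\in Y$, so every polar quadric vanishes on $Y$. Moreover $T_h\subset K_h$ and $\tri{T_h,K_h,K_h}=0${\rm ;}
\item[{\rm (ii)}] As $h$ runs over any dense open subset of $Y$, the spaces $K_h$ fill up a dense subset of $V$. One has $\dim Y=\rho+c$, and $kT_h=E_h$ for general $k\in K_h${\rm ;}
\item[{\rm (iii)}] $\rk(f)\geq 2\rho+1${\rm ;}
\item[{\rm (iv)}] No non--zero linear form lies in $E_h$ for all general $h$, and no non--zero vector lies in $T_h$ for all general $h$. In particular $\p(Y)$ is neither a linear space nor a cone.
\end{enumerate}
\end{Proposition}

\begin{proof}
Over the open set where $\dim K_v=c$, the pairs $(v,h)$ with $vh=0$ form a vector bundle $I$ of dimension $n+c$. Let $h(v)$ be a local section. Differentiating $v\,h(v)=0$ in a direction $w$ gives $wh+v\dot h=0$. Evaluating on $h$ we get $\tri{w,h,h}=0$. Thus $yy=0$ on $Y$, and differentiating this gives $hT_h=0$.

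Let $Y^\circ$ be a dense open subset of the smooth locus of $Y$ on which $\dim E_h=\rho$. The pairs $(k,h)$ with $h\in Y^\circ$ and $k\in K_h$ form a vector bundle $I'$ over $Y^\circ$. It contains a dense open subset of $I$, so it dominates $V$, and therefore its general point lies in $I$. Hence $\dim Y+n-\rho=n+c$.

A tangent vector $(w,t)$ to $I'$ at $(k,h)$ satisfies $hw+kt=0$. Every $t\in T_h$ occurs, so $kT_h\subset E_h$, which completes the proof of (i). At a general point of $I'$ every $w\in V$ occurs, by generic smoothness. So $kT_h=E_h$, which completes the proof of (ii).

By (ii), $f$ does not vanish on $K_h$. Then (i) shows that $T_h$ is a proper subspace of $K_h$, that is, $\rho+c<n-\rho$. This is (iii).

A linear form lying in all general $E_h$ vanishes on all general $K_h$, so it is zero. If $v$ lies in all general $T_h$, then by (i) the same argument gives $Q_v=0$, so $v=0$.
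\end{proof}

\subsection{Linear spaces and quadrics}

The following facts of projective geometry are classical. We state them in the form in which they will be used.

\begin{Lemma}\label{elem}
Let $W$ be a finite--dimensional vector space.
\begin{enumerate}
\item[{\rm (i)}] Suppose that two general members of an irreducible family of $d$--dimensional subspaces of $W$ meet in dimension at least $d-1$. Then either all members contain a fixed subspace of dimension $d-1$, or their sum has dimension at most $d+1${\rm ;}
\item[{\rm (ii)}] Consider an irreducible family, of dimension at least $2$, of $2$--dimensional subspaces $L\subset W$. If the union of the spaces $L^\perp$ is not dense in $W^*$, then all the $L$ contain a fixed non--zero vector{\rm ;}
\item[{\rm (iii)}] If an irreducible cone in $W$ spans a subspace of dimension $m$, the squares of its elements span a subspace of $\Sym^2W$ of dimension at least $2m-1${\rm ;}
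\item[{\rm (iv)}] Suppose that an irreducible non--degenerate subvariety of $\p(W)$, of codimension at most $2$, lies on three linearly independent quadrics. Then it does not lie on four, and it is a cone if its dimension is at least $4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Take distinct members $S,S'$, if there are any. Every member contains $S\cap S'$ or is contained in $S+S'$. Both conditions are closed, so one of them holds throughout.

(ii) Let $\Theta\subset{\rm Hom}(L,W/L)$ be the tangent space to the family at a general $L$. By hypothesis the projection $(L,\eta)\mapsto\eta$, with $\eta\in L^\perp$, is nowhere a submersion. This means that for every $\eta\in(W/L)^*$ the forms $\eta\circ\theta$, with $\theta\in\Theta$, are proportional. If some $\theta$ had rank $2$, all elements of $\Theta$ would be multiples of it. So all non--zero elements of $\Theta$ have rank $1$, and they have the same kernel $p(L)\subset L$. The differential of $L\mapsto p(L)\in\p(W)$ then takes values in the direction of the line $\p(L)$. If $p$ were not constant, its image would be a curve with tangent lines $\p(L)$, and the family would have dimension $1$.

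(iii) Let $R$ be the graded coordinate ring of the cone. The two spans are dual to $R_1$ and $R_2$. Since $R$ is a domain, Hopf's lemma on bilinear maps gives $\dim R_2\geq 2\dim R_1-1$.

(iv) The codimension must be $2$. Two of the quadrics meet in a complete intersection of degree $4$, and the third does not contain it. Hence the variety has degree $3$. By \cite{EH} it is a rational normal scroll $S(a_1,\dots,a_d)$ with $\sum a_i=3$, where $d$ is its dimension. Its ideal is generated by three quadrics, and if $d\geq 4$ some $a_i$ is zero.
\end{proof}

\section{The span of the dual variety}\label{span}

Let $U\subset V$ be the linear span of $Y$. Since $K_v\subset U$ for general $v$, Lemma~\ref{criterion} shows that $f$ is of Perazzo type as soon as $UU=0$, that is, as soon as $V(f)$ is singular along $\p(U)$.

\subsection{Products of two general points}

In this subsection and the next we assume that $UU\neq 0$. Fix a general $h\in Y$ and write $K,E,T$ for $K_h,E_h,T_h$. Let $C_h\subset E$ be the closure of $hY$. It is an irreducible cone which spans $hU$. By Proposition~\ref{basic}, (i), its vectors are isotropic for the form \eqref{form}. We set
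$$\beta=\dim hU=\dim U/(U\cap K)\geq 1.$$
Since $\tri{T,T,K}=0$, the restriction of $Q_v$ to $T$ depends only on $v$ modulo $K$. Therefore
\begin{equation}\label{few}
\dim\,\{Q_v|_T: v\in U\}\leq\beta.
\end{equation}

Let $h'$ be a second general point of $Y$ and set $\varphi=hh'\neq 0$. This is a general point of both $C_h$ and $C_{h'}$. By generic smoothness, $h'T$ is the tangent space to $C_{h'}$ at $\varphi$.

\begin{Lemma}\label{codim}
The subspace
$$T_1=\{t\in T: h't\in\C\, hh' \text{ for all general } h'\in Y\}$$
has codimension at least $\beta$ in $T$. In particular $\beta\geq 2$.
\end{Lemma}

\begin{proof}
Let $k\in K$ be general, so that $t\mapsto kt$ maps $T$ onto $E$. If $t\in T_1$, then $h't\in E$, so $\tri{h',t,k}=0$ for general $h'$. Hence $kT_1$ lies in $E\cap U^\perp$, which has codimension $\beta$ in $E$. This proves the first assertion. If $\beta=1$, then $h'T\subset h'U=\C\varphi$, so $T_1=T$, a contradiction.
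\end{proof}

\begin{Proposition}\label{curve}
If $\rho\leq 4$ and $\p(C_h)$ is a curve, then it is a line.
\end{Proposition}

\begin{proof}
Suppose not, so that $3\leq\beta\leq 4$. The curve $\p(C_{h'})$ lies on a smooth conic or a smooth quadric surface. Its general tangent line is not contained in this quadric, because an irreducible curve on a quadric surface which is everywhere tangent to a ruling is a line of that ruling. So the form $(\cdot,\cdot)_{h'}$ has rank $1$ on the plane $h'T$, with radical $\C\varphi$. In other words
$$Q_{h'}|_T=\lambda_{h'}^2,\qquad 0\neq\lambda_{h'}\in T^*,\qquad \ker\lambda_{h'}=\{t\in T: h't\in\C\varphi\}.$$
The points $[\lambda_{h'}]$ describe an irreducible subvariety of $\p(T^*)$. By \eqref{few} the squares $\lambda_{h'}^2$ span a space of dimension at most $4$. By Lemma~\ref{elem}, (iii), the $\lambda_{h'}$ span a space of dimension at most $2$. Thus $T_1$ has codimension at most $2$, contradicting Lemma~\ref{codim}.
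\end{proof}

\subsection{The case of a quadric surface}

\begin{Proposition}\label{surface}
If $\rho=4$, then $\p(C_h)$ is not a surface.
\end{Proposition}

\begin{proof}
Otherwise $C_h$ is the whole cone of isotropic vectors in $E$. Then $\beta=4$, we have $V=U+K$, and $Y$ dominates the quadric cone $\Sigma=\{Q_h=0\}\subset V/K$. We reach a contradiction in four steps.

\smallskip
\emph{Step 1: a family of lines.} We have $h'T=\varphi^\perp$, the orthogonal being taken in $E_{h'}$. Also $h'K\subset\varphi^\perp$, since $(h'k,\varphi)_{h'}=\tri{h',k,h}=0$ for $k\in K$. Hence $Q_{h'}|_K$ is the pull--back of a non--degenerate binary form under the map
$$K\longrightarrow\varphi^\perp/\C\varphi,\qquad k\mapsto h'k,$$
which is already surjective on $T$. Let $L\subset K^*$ be the $2$--dimensional space of linear forms which factor through this map. Then $Q_{h'}|_K\in\Sym^2L$, and restriction to $T$ maps $L$ isomorphically onto a subspace $\bar L\subset T^*$.

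For $v\in V/K$ consider the map $N_v:T\to K^*$, $t\mapsto\tri{v,t,\cdot}$. It is well defined by Proposition~\ref{basic}, (i), and is linear in $v$. If $v$ is the class of $h'$, then $N_v$ has image $L$ and kernel
$$\bar L^\perp=\{t\in T:h't\in\C\varphi\}.$$
So $L=L_v$ depends only on the general point $[v]$ of the quadric surface $\p(\Sigma)$, and $N_v$ has rank at most $2$ for every $v\in\Sigma$. By Lemma~\ref{codim},
\begin{equation}\label{four}
\text{the spaces $\bar L_v$ span a subspace of $T^*$ of dimension at least $4$.}
\end{equation}

\smallskip
\emph{Step 2: the $L_v$ contain a fixed form $\ell\neq 0$.} If $k\in K$ is annihilated by $L_v$, then every element of $kT$ vanishes on $v$, so $kT\neq E$. By Proposition~\ref{basic}, (ii), the annihilators of the $L_v$ are therefore not dense in $K$. If the family of the $L_v$ has dimension at least $2$, we conclude by Lemma~\ref{elem}, (ii). It cannot have dimension $0$, by \eqref{four}.

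Suppose it has dimension $1$. The map $[v]\mapsto L_v$ is non--constant on the general line of one of the rulings of $\p(\Sigma)$, and such a line dominates the family. Hence two general members can be written as $L_v,L_w$ with $v+w\in\Sigma$. If $L_v\cap L_w=0$, then $\ker N_{v+w}=\ker N_v\cap\ker N_w$. As $N_{v+w}$ has rank at most $2$, this forces $\bar L_v=\bar L_w$, against \eqref{four}. So two general members meet, and we conclude by Lemma~\ref{elem}, (i), and \eqref{four}.

\smallskip
\emph{Step 3: if $K_0=\ker\ell$ and $T_0=T\cap K_0$, then $T_0K_0=0$.} Since $L\to\bar L$ is injective, $T_0$ is a hyperplane of $T$. Write $L=\C\ell\oplus\C\mu$, and let $\alpha$ be the coefficient of $\mu^2$ in $Q_{h'}|_K$. Then $Q_{h'}|_{T_0}=\alpha\,(\mu|_{T_0})^2$. As $h'$ varies, the forms $\mu|_{T_0}$ span a space of dimension at least $3$, by \eqref{four}, so their squares span a space of dimension at least $5$. In view of \eqref{few} we must have $\alpha=0$. Thus $\tri{U,K_0,K_0}=0$. Since $\tri{K,T_0,K_0}=0$ and $V=U+K$, the claim follows.

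\smallskip
\emph{Step 4: conclusion.} Write $K_0^\perp=E\oplus\C\varepsilon$ in $V^*$. For $t\in T_0$, the form $Q_t$ lies in $\Sym^2K_0^\perp$ by Step 3, and it vanishes on $K$. Hence
$$Q_t=2\varepsilon e_t+a_t,\qquad e_t\in E,\quad a_t\in\Sym^2E,$$
and $kt=\varepsilon(k)e_t$ for $k\in K$. As $kT=E$ for general $k$, there are $t_1,t_2,t_3\in T_0$ for which the $e_{t_i}$ are linearly independent. Then $Q_h,Q_{t_1},Q_{t_2},Q_{t_3}$ are four independent quadrics in $\p(V/K_0)=\p^4$. They contain the image of $\p(Y)$, which has dimension at least $2$.

By Lemma~\ref{elem}, (iv), this image lies in a hyperplane. The equation of the hyperplane is not in $E$, because $V=U+K$, so we may take it to be $\varepsilon$. Now $\varepsilon$ vanishes on $U$, so $a_{t_1}$ vanishes on $\Sigma$ and is a multiple of $Q_h$. Subtracting from $t_1$ a multiple of $h$, we obtain a vector $t$ with $Q_t=2\varepsilon e$ and $0\neq e\in E$.

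For general $h'\in Y$ we have $e(h')\neq 0$ and $h't=e(h')\varepsilon$. So $\varepsilon\in E_{h'}$. Then $\varepsilon$ vanishes on $U+K_{h'}=V$, which is absurd.
\end{proof}

\subsection{Cubics whose Hessian has rank at most ten}

We now drop the assumption $UU\neq 0$ and put the pieces together.

\begin{Proposition}\label{smallrho}
If $\rho\leq 3$, then $UU=0$. If $\rho=4$ and $UU\neq 0$, then $\beta=2$, the form $f$ vanishes on $U$, and
$$c+7\leq\dim U\leq n-3.$$
\end{Proposition}

\begin{proof}
Assume that $\rho\leq 4$ and $UU\neq 0$. The irreducible variety $\p(C_h)$ lies on a smooth quadric of dimension $\rho-2$. By Lemma~\ref{codim} it is not a point. By Propositions~\ref{curve} and \ref{surface} it is a line. Hence $\rho=4$, and $hU$ is a totally isotropic plane in $E_h$. So $\beta=2$ and $\tri{h,U,U}=0$ for general $h$, that is, $f$ vanishes on $U$.

Two general planes $hU$ and $h'U$ share the vector $hh'$. They do not all share one vector, by Proposition~\ref{basic}, (iv). By Lemma~\ref{elem}, (i), their sum $UU$ has dimension $3$. Since $UU\subset U^\perp$, we get $\dim U\leq n-3$.

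The restrictions $Q_v|_U$, with $v\in V$, form a space dual to $UU$. Thus the non--degenerate variety $\p(Y)\subset\p(U)$ lies on three independent quadrics. Its dimension is $c+3\geq 4$ and it is not a cone. By Lemma~\ref{elem}, (iv), its codimension is at least $3$, that is, $\dim U\geq c+7$.
\end{proof}

\begin{Theorem}\label{main}
Let $V(f)\subset\p^r$ be a cubic hypersurface with vanishing Hessian which is not a cone.
\begin{enumerate}
\item[{\rm (i)}] If $\rk(f)\leq 9$, in particular if $r\leq 9$, then $V(f)$ is singular along the linear span of $Z(f)^*$, and $f$ is of Perazzo type{\rm ;}
\item[{\rm (ii)}] If $\rk(f)=10$, then either $f$ is of Perazzo type, or $V(f)$ contains a linear space $\Pi$ of dimension $r-3$ such that the general $\p^{r-2}$ through $\Pi$ cuts $V(f)$ in a cone whose vertex has dimension at least $2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In both cases $\rho\leq 4$, by Proposition~\ref{basic}, (iii). If $UU=0$, then $f$ is of Perazzo type by Lemma~\ref{criterion}. If $UU\neq 0$, Proposition~\ref{smallrho} gives $\rho=4$ and $\rk(f)=n-c\geq 10$. This proves (i).

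Suppose now that $UU\neq 0$ and $\rk(f)=10$. Then $\dim U=n-3$, and $\Pi=\p(U)$ lies on $V(f)$. For general $h\in Y$ we have $\dim K_h=n-4$ and $\dim(U\cap K_h)=n-5$, so $U+K_h$ has dimension $n-2$. Since $hK_h=0$ and $\tri{h,U,U}=0$, the vector $h$ lies in the vertex of the restriction of $f$ to $U+K_h$. By Proposition~\ref{basic}, (ii), the rational map
$$Y\dashrightarrow\p(V/U)=\p^2,\qquad h\mapsto (U+K_h)/U,$$
is dominant. Its general fibre has dimension $c+2\geq 3$, so the vertex has projective dimension at least $2$.
\end{proof}

\begin{Remark}\label{Hrem}
The second alternative in (ii) says that $V(f)$ is an H--hypersurface with core $\Pi$, and all such hypersurfaces have vanishing Hessian (see \cite[\S 2.5]{CRS}). In our notation, let $\p(V')$ be the span of $\Pi$ and a general point $[v]$, and let $R\subset V'$ be the vertex of $f|_{V'}$. Multiplication by $v$ maps $R$, of dimension at least $3$, into $V'^\perp$, of dimension $2$, so $K_v\neq 0$. Theorem~\ref{main} thus gives a necessary and sufficient condition for the Hessian of a cubic in $\p^{10}$ to vanish.
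\end{Remark}

\section{Normal forms}\label{forms}

To turn Theorem~\ref{main} into a list we have to identify the quadrics in \eqref{perazzo}. Throughout this section $r\leq 9$, so $UU=0$.

\subsection{The systems of quadrics}

Let $W=UV\subset U^\perp$, which is the sum of the spaces $E_h$ for general $h\in Y$. Set $u=\dim U$ and $m=\dim W$, so that $u+m\leq 10$. By means of $v\mapsto Q_v$ we regard $U$ as a subspace of $\Sym^2W$. Its elements are quadratic forms on $W^*=V/W^\perp$, and we denote by $\bar K_h\subset W^*$ the image of $K_h$. By the definition of $W$,
\begin{equation}\label{nocommon}
\text{no non--zero vector lies in $\bar K_h$ for all general $h\in Y$.}
\end{equation}

We will use two remarks on pencils. Let $q,q'$ be quadratic forms, and let $E,E'$ be the smallest spaces of linear forms with $q\in\Sym^2E$ and $q'\in\Sym^2E'$. First, $q+q'$ is the restriction of the non--degenerate form $q\oplus q'$ to a subspace of codimension $\dim(E\cap E')$. Hence
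\begin{equation}\label{ranksum}
\rk(q+q')\geq\rk q+\rk q'-2\dim(E\cap E').
\end{equation}
The second remark is the following.

\begin{Lemma}\label{pencil}
Suppose that $q,q'$ have rank $2$ and that all their linear combinations have rank at most $2$. Then either $E=E'$, or $q$ and $q'$ have a common linear factor.
\end{Lemma}

\begin{proof}
Assume $E\neq E'$. By \eqref{ranksum}, $E\cap E'$ is spanned by a form $\ell\neq 0$. Write $q=\alpha\mu^2+2\gamma\ell\mu+\delta\ell^2$, and similarly for $q'$, with $\ell,\mu,\mu'$ independent. The discriminant of $sq+tq'$ in these three variables is
$$st\,\bigl(s\alpha'(\alpha\delta-\gamma^2)+t\alpha(\alpha'\delta'-\gamma'^2)\bigr).$$
It vanishes identically only if $\alpha=\alpha'=0$.
\end{proof}

\begin{Proposition}\label{systems}
One of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $u>m\geq 2${\rm ;}
\item[{\rm (ii)}] $u=m=4$, $W=A\oplus B$ with $\dim A=\dim B=2$, and $U=A\cdot B${\rm ;}
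\item[{\rm (iii)}] $u=m=5$, $W=A\oplus B$ with $\dim A=2$, $\dim B=3$, and $U$ is a hyperplane in $A\cdot B$.
\end{enumerate}
Here $A\cdot B\subset\Sym^2W$ is the span of the products of linear forms.
\end{Proposition}

\begin{proof}
By Proposition~\ref{basic}, (iv), we have $m\geq 2$ and $\rho+c=\dim Y<u$. Assume $u\leq m$. Then $u\leq 5$, and $m=5$ if $u=5$. If $\rho=1$, the elements of $Y$ are squares, and Lemma~\ref{elem}, (iii), gives $u\geq 2m-1>m$. So $\rho\geq 2$, and
$$(u,\dim Y,\rho)\in\{(4,3,2),\ (5,4,2),\ (5,4,3),\ (5,3,2)\}.$$

Let $h,h'\in Y$ be general. Since $m>\rho+1$, Lemma~\ref{elem}, (i), and Proposition~\ref{basic}, (iv), yield
\begin{equation}\label{skew}
\dim(E_h\cap E_{h'})\leq\rho-2.
\end{equation}
By \eqref{ranksum}, all points of the line joining $[h]$ and $[h']$, other than these two, have rank at least $4$, so they are not on $\p(Y)$. In the first three cases $\p(Y)$ is a hypersurface in $\p(U)$. It is then a quadric, and it is smooth because it is not a cone.

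Suppose $\rho=2$ and $Q_h=ab$. By Lemma~\ref{pencil}, every line of $\p(Y)$ through $[h]$ lies in one of the spaces
\begin{equation}\label{three}
\Sym^2E_h,\qquad a\cdot W,\qquad b\cdot W.
\end{equation}
For $k\in K_h$, multiplication by $k$ maps the elements of $U$ in these spaces into $0$, $\C a$ and $\C b$ respectively. Recall also that $kT_h=E_h$ for general $k$.

\smallskip
\emph{Case $(4,3,2)$.} The two lines of $\p(Y)$ through $[h]$ span $\p(T_h)$. By the last remarks, one of them lies in $a\cdot W$ and the other in $b\cdot W$. Write likewise $Q_{h'}=a'b'$, where the lines with factors $a$ and $a'$ belong to the same ruling. The forms $a,b,a',b'$ are independent by \eqref{skew}. Lines of opposite rulings meet, so $ab'$ and $a'b$ belong to $U$. This gives (ii).

\smallskip
\emph{Case $(5,4,2)$.} The cone $Y\cap T_h$ is irreducible, is the union of the lines through $[h]$, and spans $T_h$. Hence $T_h$ lies in one of the spaces \eqref{three}. This contradicts $kT_h=E_h$.

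\smallskip
\emph{Case $(5,4,3)$.} Here $\p(\bar K_h)$ is a line, and only finitely many of its points $[k]$ satisfy $kT_h\neq E_h$. Let $h''$ be general in the irreducible cone $Y\cap T_h$. Then $h+h''\in Y$, so \eqref{ranksum} gives $\dim(E_h\cap E_{h''})\geq 2$. Therefore $\bar K_h\cap\bar K_{h''}\neq 0$. A vector $k$ in this intersection has $kh=kh''=0$, so $\dim kT_h\leq 2$.

It follows that $\p(\bar K_h\cap\bar K_{h''})$ is a single point $p(h)$, independent of $h''$. By symmetry $p(h)=p(h'')$. Two general points of a smooth quadric threefold are joined by a chain of two general collinear pairs. So $p$ is constant, against \eqref{nocommon}.

\smallskip
\emph{Case $(5,3,2)$.} Now $c=1$ and $\p(\bar K_h)$ is a plane in $\p(W^*)=\p^4$. The elements of $U$ which vanish on $\bar K_h$ are exactly those of $T_h$. Indeed, if $v\in U$ is such an element and $k\in K_h$ is general, then $kv\in E_h=kT_h$, so $v\in T_h+K_k=T_h$. Hence $U$ cuts out a pencil of conics on $\p(\bar K_h)$.

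By Lemma~\ref{elem}, (i), and Proposition~\ref{basic}, (iv), we have $T_h+T_{h'}=U$. So the point $\p(\bar K_h\cap\bar K_{h'})$ is a base point of $U$. It moves with $h'$, by \eqref{nocommon}. It then describes a curve in the base locus of a pencil of conics, that is, a line $D_h\subset\p(\bar K_h)$.

The lines $D_h$ meet pairwise and have no common point, so they fill up a dense subset of a plane $\p(A^\perp)$, where $A\subset W$ has dimension $2$. All elements of $U$ vanish on $A^\perp$. Since $A^\perp\cap\bar K_h$ has dimension $2$, the space $A\cap E_h$ is spanned by a single form $a$, and then $Q_h=ab$ for some $b\in W$.

Let $B$ be the span of the forms $b$, and let $S\subset A\otimes B$ be the span of the tensors $a\otimes b$, for general $h$. Then $A+B=W$, and $S$ maps onto $U$. The map $[h]\mapsto[a]$ from the surface $\p(Y)$ to $\p(A)$ is non--constant, by Proposition~\ref{basic}, (iv), so its fibres are curves. For general $a_0\in A$, the map
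$$S\longrightarrow(A/\C a_0)\otimes B\simeq B$$
is therefore surjective, with kernel of dimension at least $2$. Hence $\dim S\geq\dim B+2$.

The multiplication map $A\otimes B\to\Sym^2W$ has kernel $\bigwedge^2(A\cap B)$. If $A\subset B$, then $B=W$ and $u\geq 6$, which is false. So the map is injective and $\dim B\leq 3$. This gives (iii).
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{list}
Let $V(f)\subset\p^r$, with $r\leq 9$, be a cubic hypersurface which is not a cone. Then $f$ has vanishing Hessian if and only if, in suitable coordinates, it has one of the following forms, where $g$ is a cubic and $z$ denotes the remaining variables, if any:
\begin{enumerate}
\item[{\rm (i)}] For some $m$ with $2\leq m\leq r/2$ and some quadrics $q_i$,
$$f=\sum_{i=0}^m x_i\,q_i(y_1,\dots,y_m)+g(y,z);$$
\item[{\rm (ii)}] For $r\geq 7$,
$$f=x_1a_1b_1+x_2a_1b_2+x_3a_2b_1+x_4a_2b_2+g(a_1,a_2,b_1,b_2,z);$$
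\item[{\rm (iii)}] For $r=9$, with forms $q_i$ bilinear in $a=(a_1,a_2)$ and $b=(b_1,b_2,b_3)$,
$$f=\sum_{i=1}^5x_i\,q_i(a,b)+g(a,b).$$
\end{enumerate}
\end{Theorem}

\begin{proof}
If the Hessian vanishes, then $UU=0$ by Theorem~\ref{main}. So $f$ has the shape \eqref{perazzo}, where the $q_i$ are a basis of $U\subset\Sym^2W$. We apply Proposition~\ref{systems}. In its first case we keep $m+1$ of the variables $x_i$ and count the others among the $z$.

Conversely, in each of the three cases the coefficients of the $x_i$ are algebraically dependent. Their numbers are $m+1$, $4$ and $5$, and they lie in fields of transcendence degree $m$, $3$ and $4$ respectively.
\end{proof}

\begin{Remark}
For $r\leq 6$ only (i) occurs, in agreement with \cite{Pe} and \cite{GoR}. The determinantal cubic in $\p^7$ recalled in the Introduction is (ii) with $g=0$.
\end{Remark}

\section{Cubics which are not of Perazzo type}

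Proposition~\ref{smallrho} tells us that the first exception should carry a net of quadrics on a subspace of codimension three. The net of quadrics through a cubic scroll in $\p^4$ provides one.

\begin{Theorem}\label{example}
For every $r\geq 10$ the cubic in $r+1$ variables
$$f=\det\begin{pmatrix} x_1&x_2&x_4\\ x_2&x_3&x_5\\ y_1&y_2&y_3\end{pmatrix}
+z_1y_1^2+z_2y_2^2+z_3y_3^2+\sum_{j=1}^{r-10}w_j^3$$
is irreducible, has vanishing Hessian, and is not of Perazzo type.
\end{Theorem}

\begin{proof}
The form $f$ has degree one in $z_1$, with coefficient $y_1^2$, and it is not divisible by $y_1$. So it is irreducible.

Let $A_y$ be the determinant above, regarded as a quadratic form in $x$. At the point
$$\nu(y)=(y_1^2,\ y_1y_2,\ y_2^2,\ y_1y_3,\ y_2y_3)$$
the first two rows of the matrix are $y_1y$ and $y_2y$, so $\nu(y)$ lies in the kernel of $A_y$. For $y=(1,0,0)$ one has $A_y=x_2x_5-x_3x_4$. Hence for general $y$ the form $A_y$ has rank $4$ and kernel $\C\nu(y)$.

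We compute the kernel of the Hessian matrix at a general point. Let $(\xi,\eta,\zeta,\omega)$ be a vector in it, the components corresponding to $(x,y,z,w)$. The rows indexed by $w$ give $\omega=0$, and those indexed by $z$ give $\eta=0$. The rows indexed by $x$ then say that $\xi\in\C\nu(y)$. Finally, the rows indexed by $y$ determine $\zeta$ uniquely from $\xi$, because the block $(\partial^2f/\partial y_i\partial z_j)$ is invertible. So $c=1$, and $K_v$ is spanned by a vector $h=(\nu(y),0,\zeta,0)$.

Let $h,h'$ be the vectors obtained in this way from two general points, with coordinates $y$ and $y'$. Polarizing the determinant we find
$$6\,\tri{h,h',(0,\eta,0,0)}=(y_1y_2'-y_2y_1')\det(y,y',\eta).$$
Thus $hh'\neq 0$. If $f$ were of Perazzo type, the subspace $U'$ of Lemma~\ref{criterion} would contain both $h$ and $h'$, because $c=1$. This contradicts $U'U'=0$.
\end{proof}

For $r=10$ this cubic has $\rk(f)=10$ and $UU\neq 0$, hence $\rho=4$. It shows that the bounds in Proposition~\ref{smallrho} and Theorem~\ref{main}, (i), are sharp, and that the second alternative of Theorem~\ref{main}, (ii), does occur.

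\begin{Remark}
In the example with $r=10$, replace the first two rows of the matrix by rows $x,x'$ of independent variables. The resulting cubic in $\p^{11}$ is of Perazzo type. Indeed, its derivatives with respect to $x$ and $z$ are the components of $x'\times y$ and the squares $y_i^2$, and the identity $(x'\times y)\cdot y=0$ makes them algebraically dependent. So a hyperplane section may keep the vanishing of the Hessian and lose Perazzo's form.
\end{Remark}

\begin{Remark}
Cubics in $n$ variables which do not define cones correspond to standard graded Artinian Gorenstein algebras $R$ with Hilbert function $(1,n,n,1)$. The product $R_1\times R_1\to R_2$ is the product $(v,w)\mapsto vw$ used above, and $R$ fails the weak Lefschetz property exactly when the Hessian vanishes (see \cite{MW}). Theorem~\ref{list} therefore lists all such failures for $n\leq 10$. In that range the kernels of multiplication by general linear forms span a subspace of $R_1$ with square zero. By Theorem~\ref{example}, this can fail for every $n\geq 11$.
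\end{Remark}

\end{document}
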